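\documentclass[12pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\kar}{char}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{introA}{Theorem \ref{t:main}}
\newtheorem*{introB}{Theorem \ref{t:modular}}
\newtheorem*{introC}{Theorem \ref{t:noether}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[Polynomial free generators for skew fields of invariants]{Polynomial free generators\\ for skew fields of invariants}
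\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a linear group $G$ act on the free skew field $M$ of rank $m$. Derksen and Vol\v{c}i\v{c} proved that $M^G$ is free when $G$ is finite and non-modular, with rational functions as generators. This paper constructs free generators that are homogeneous polynomials, both for infinite and for modular groups. The first main result concerns groups acting completely reducibly on the free algebra. It gives a free set of invariants whose members of degree at most $n$ rationally generate all invariants of degree at most $n$, computes their degrees, and decides when they generate $M^G$. The second main result holds in every characteristic. It gives $|G|(m-1)+1$ homogeneous free generators whenever $G$ is finite and acts faithfully on a proper subrepresentation, and hence for all permutation groups. Finally, the optimal Noether bound for $M^G$ is shown to be $|G|+1$ in the non-modular case and $2|G|-1$ in general.
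\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The symmetric rational functions in commuting variables form a rational field, whose generators can be chosen among homogeneous polynomials. For other finite linear groups even rationality may fail \cite{Sal}. What survives is a degree bound: in every characteristic, the invariant polynomials of degree at most $|G|$ generate the invariant field \cite{FKW}.

Here we consider these questions for noncommuting variables. Let $V$ be a vector space over a field $\kk$ with basis $x_1,\dots,x_m$, let $R=\kk\langle x_1,\dots,x_m\rangle$ be the free algebra, and let $M$ be its universal skew field of fractions, the free skew field of rank $m$. A group $G\subseteq\GL(V)$ acts on $R$ and $M$. For finite $G$, the algebra $R^G$ is finitely generated only when $G$ consists of scalars \cite{DF,Kha}. Allowing inverses changes the picture. Agler and Young \cite{AY} found that all complex symmetric polynomials in two noncommuting variables are rational functions of three of them; see also \cite{AMY,CPT}. Over algebraically closed fields of characteristic $0$, Klep, Pascoe, Podlogar and Vol\v{c}i\v{c} \cite{KPPV} proved that $M^G$ is free for finite abelian groups and for certain representations of solvable groups. For the latter, their generators are polynomials.

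Our starting point is the theorem of Derksen and Vol\v{c}i\v{c} \cite[Theorem 4.8]{DV}: if $G$ is finite and $\kar\kk\nmid|G|$, then $M^G$ is free of rank $|G|(m-1)+1$. Their generators arise from inverting a matrix over $R$, and their proof uses both finiteness and averaging over $G$. We strengthen the conclusion and relax each of the two hypotheses. The first main result dispenses with finiteness.

\begin{introA}
Let $G\subseteq\GL(V)$ be a group such that $R$ is a semisimple $G$-module. There is a set $\cZ\subseteq R^G$ of homogeneous polynomials with the following properties.
\begin{enumerate}
\item For every $n$, the elements of $\cZ$ of degree at most $n$ freely generate the skew field generated by all invariant polynomials of degree at most $n$.
\item If every simple summand of $V^\star$ occurs in $R$, then $\cZ$ freely generates $M^G$.
\item If some simple summand of $V^\star$ does not occur in $R$ and $m\ge2$, then $M^G$ is not generated by polynomials.
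\end{enumerate}
\end{introA}

The hypothesis holds for non-modular finite groups, and for reductive groups in characteristic $0$. The condition in (2) holds whenever $\det(G)$ is finite. The degrees in $\cZ$ are the smallest possible, and Theorem \ref{t:degrees} computes them from tensor product multiplicities. For instance, $\SL_2(\mathbb C)$ has $(n-2)^2+1$ free generators in each degree $2n\ge4$, whereas the algebra $R^G$ needs exponentially many.

The second main result dispenses with the assumption on the characteristic.

\begin{introB}
Let $\kk$ be any field, and let $G\subseteq\GL(V)$ be a finite group that acts faithfully on some $G$-stable subspace $V'\ne V$. Then $M^G$ is freely generated by $|G|(m-1)+1$ homogeneous polynomials.
\end{introB}

As a consequence, the same conclusion holds for every permutation group over every field, and for every finite linear group after one invariant variable is adjoined (Corollary \ref{c:perm}). Next, we determine the analog of Noether's bound for all finite linear groups.

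\begin{introC}
If $G\subseteq\GL(V)$ is finite, then $M^G$ is generated by invariant polynomials of degree at most $2|G|-1$. If $\kar\kk\nmid|G|$, then degree $|G|+1$ suffices. Each bound is attained by groups of arbitrarily large order.
\end{introC}

Semisimplicity cannot be removed from Theorem \ref{t:main}(1), as Example \ref{ex:fail} shows. We do not know whether the subspace $V'$ is needed in Theorem \ref{t:modular}. For modular representations without such a subspace, we obtain only $|G|m+1$ polynomial generators.

The proofs combine the greedy bases of \cite[Propositions 3.2 and 3.7]{DV}, which resemble the Schreier bases of \cite{Lew0}, with universal derivations as in \cite{Coh1,Sch}. Polynomial covariants were already used on both sides to produce invariants in \cite[Section 4]{KPPV}. The degree bounds build on the commutative estimate of Blum-Smith and Derksen \cite{BD}.

\section{Preliminaries}

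All rings are $\kk$-algebras, and unadorned tensor products and dimensions are over $\kk$. For subspaces $A,B$ of a ring, $AB$ is the span of the products $ab$. Groups act on the right, written $f\mapsto f^g$. We write $R_n=V^{\otimes n}$ for the homogeneous components of $R$, and a subscript $\le n$ refers to degrees at most $n$. The skew subfield generated by a set $\cZ$ is $\kk(\cZ)$. A family is \emph{free} if it freely generates a free skew field.

For a skew field $K$, we view $K$-bimodules as left modules over $K^e=K\otimes K^\op$. Let $\Omega(K)$ be the kernel of the multiplication map $K\otimes K\to K$, and let $\partial:K\to\Omega(K)$ be the derivation $\partial f=f\otimes1-1\otimes f$. We rely on four standard facts.

\begin{enumerate}[(a)]
\item A square matrix over a free algebra is invertible over the free skew field exactly when it is \emph{full}, that is, it does not factor through a smaller size \cite[Corollary 7.5.14]{Coh2}. Hence a matrix over $R$ is invertible over $M$ if some homomorphism from $R$ to a skew field makes it invertible. A family in a skew field is free exactly when every full matrix is invertible at it. By linearization, it suffices to test matrices with entries of degree at most $1$.

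\item The skew field $M$ embeds into the Malcev--Neumann series over a free group with coefficients in $\kk$ \cite{Lew}. For any skew field $E$, the ring $M\otimes E$ thus embeds into the series with coefficients in $E$. In particular, $M\otimes E$ is a subring of a skew field.

\item If $K$ is the free skew field on a family $(z_i)$, then the $\partial z_i$ form a basis of the $K^e$-module $\Omega(K)$ \cite[Proposition 5.8.7 and Theorem 5.8.10]{Coh1}. Thus $\Omega(M)=M\,\partial V\,M\cong M\otimes V\otimes M$.

\item Every nonzero element of $M$ is defined and nonzero at generic $N\times N$ matrices for some $N$ \cite{Ami}, and then also for all multiples of $N$. Passing to multiples finitely many times, we can make evaluation at generic matrices defined and injective on any given finite-dimensional subspace of $M$.
\end{enumerate}

The next observation is taken from the proof of \cite[Proposition 3.2]{DV}.

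\begin{lemma}\label{l:closure}
Let $K\subseteq M$ be a skew subfield, and let $N\subseteq M$ be a nonzero finite-dimensional right $K$-subspace with $VN\subseteq N$. Then $N=M$.
\end{lemma}

\begin{proof}
If $fN\subseteq N$ and $f\ne0$, then $fN=N$ by dimension. So $\{f: fN\subseteq N\}$ is a skew field containing $V$, and $N$ is a left ideal of $M$.
\end{proof}

Differentials detect both membership and freeness. Criteria of this kind are known, and the proof of (2) adapts an argument of Mai, Speicher and Yin \cite{MSY}.

\begin{lemma}\label{l:jacobi}
Let $K$ be the skew subfield of $M$ generated by a family $(z_i)$.
\begin{enumerate}
\item If $f\in K$, then $\partial f\in\sum_iK\,\partial z_i\,K$. Conversely, if $f\in M$ and $\partial f\in\sum_iM\,\partial z_i\,M$, then $f\in K$.
\item If the $\partial z_i$ are linearly independent over $K^e$, then $(z_i)$ is free.
\end{enumerate}
\end{lemma}

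\begin{proof}
(1) The first claim follows from the Leibniz rule. For the second, the map $M\otimes M\to M\otimes_KM$ kills every $\partial z_i$. It does not kill $\partial f$ for $f\notin K$, because $1$ and $f$ are then right $K$-independent.

(2) Suppose not. Choose a full matrix $A=A_0+\sum_iA_i\mathfrak z_i$ in free variables $\mathfrak z_i$, of minimal size $n$, such that $A(z)$ is singular. There are a nonzero row $p$ and a nonzero column $q$ over $K$ with $pA(z)=0$ and $A(z)q=0$. After multiplying $A$ by invertible scalar matrices, we may assume that
$$p=(p_1,\dots,p_a,0,\dots,0),\qquad q=(q_1,\dots,q_b,0,\dots,0)^t,$$
where the $p_\alpha$ are $\kk$-independent, and so are the $q_\beta$. The first $a$ rows of $A$ contain a full $a\times a$ submatrix, which is singular at $z$. Hence $a=n$ by minimality, and likewise $b=n$. Differentiating $A(z)q=0$ and multiplying by $p$ gives
$$\sum_i\sum_{\alpha,\beta}(A_i)_{\alpha\beta}\,p_\alpha\,\partial z_i\,q_\beta=0.$$
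The tensors $p_\alpha\otimes q_\beta$ are $\kk$-independent, so the coefficient of each $\mathfrak z_i$ vanishes. Then $A=A_0$ is a full scalar matrix, hence invertible, a contradiction.
\end{proof}

\section{Skew subfields and their differentials}\label{s:diff}

In this section we describe the differentials of a skew subfield in terms of a polynomial basis. Let $G\subseteq\GL(V)$ be a group for which $R$ is semisimple, and let $L$ be a skew subfield of $M^G$. The trivial group is allowed, in which case $L$ is arbitrary. The following is a version of \cite[Proposition 3.7]{DV} without finiteness assumptions.

\begin{lemma}\label{l:W}
There are $G$-stable subspaces $W_j,B_j\subseteq R_j$, with $W_0=\kk$ and $B_0=0$, such that for all $j\ge0$:
\begin{enumerate}
\item $VW_j=W_{j+1}\oplus B_{j+1}$;
\item multiplication $W_{\le j}\otimes L\to R_{\le j}L$ is bijective.
\end{enumerate}
\end{lemma}

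\begin{proof}
Let $S$ be a finite-dimensional simple $G$-module. The image of $\kk[G]$ acting on $S$ is a matrix algebra $\Delta^{r\times r}$ over a finite-dimensional division algebra, and $S\cong\Delta^{1\times r}$. By (b), $\Delta\otimes L$ is a domain. It is finite-dimensional over $L$, hence a skew field. Thus $S\otimes L$ is a simple right $L[G]$-module.

Suppose $W_0,\dots,W_j$ have been constructed. Then $R_{\le j+1}L=W_{\le j}L+VW_jL$. Decompose $VW_j$ into simple summands $S$ and treat them one at a time. The map from $S\otimes L$ to $M$, taken modulo the right $L$-span of $W_{\le j}$ and the earlier summands, is injective or zero. Add $S$ to $W_{j+1}$ in the first case, and to $B_{j+1}$ in the second.
\end{proof}

Put $W=\bigoplus_jW_j$, $W_+=\bigoplus_{j>0}W_j$ and $B=\bigoplus_jB_j$. Then $RL\cong W\otimes L$ and $V\otimes W\cong VW=W_+\oplus B$. Consider the $(M,L)$-bimodules
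$$\Omega'=M\,\partial V\,RL\subseteq\Omega(M),\qquad \Theta=\Omega'\cap(M\otimes L),$$
and note that $\partial R\subseteq\Omega'$. For $f=\sum_sv_sw_s\in VW$ write $[f]=\sum_s(\partial v_s)w_s$. By (c), the map $a\otimes f\otimes l\mapsto a[f]l$ is an isomorphism $M\otimes VW\otimes L\to\Omega'$. We can therefore define a $G$-equivariant bimodule map
$$\pi:\Omega'\to M\otimes B\otimes L,\qquad \pi\big(a[w+b]l\big)=a\otimes b\otimes l\quad(w\in W_+,\ b\in B).$$

\begin{lemma}\label{l:pi}
Let $b\in B$, and write $b=\sum_sw_sl_s$ with $w_s\in W$ and $l_s\in L$.
\begin{enumerate}
\item $\pi(\partial b)=1\otimes b\otimes1$.
\item The element $\theta_b=\sum_sw_s\,\partial l_s$ lies in $\Theta$, and $\pi(\theta_b)=1\otimes b\otimes1$.
\item The restriction $\pi:\Theta\to M\otimes B\otimes L$ is bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
For $f\in VW_j$, the Leibniz rule gives $\partial f-[f]\in V\,\partial W_j$. By induction on $j$ we get $M\,\partial W_+\,L=M[W_+]L=\ker\pi$, and (1) follows. Clearly $\theta_b\in M\otimes L$. Also $\theta_b=\partial b-\sum_s(\partial w_s)l_s$, which gives (2) and the surjectivity in (3).

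An element of $\ker\pi$ has the form
$$\theta=\sum_sa_s(\partial w_s)l_s=\sum_sa_sw_s\otimes l_s-\sum_sa_s\otimes w_sl_s$$
with $a_s\in M$, $w_s\in W_+$ and $l_s\in L$. If $\theta\in M\otimes L$, the last sum vanishes because $RL=L\oplus W_+L$. Then $\sum_sa_s\otimes w_s\otimes l_s=0$, so $\theta=0$.
\end{proof}

For skew subfields of finite index, freeness is thus a matter of counting generators.

\begin{proposition}\label{p:count}
Let $L\subseteq M$ be any skew subfield such that $M$ has finite right dimension $d$ over $L$. Every generating family of $L$ has at least $d(m-1)+1$ members, and a generating family of exactly this size is free.
\end{proposition}

\begin{proof}
Take $G$ trivial. By Lemma \ref{l:closure} we have $RL=M$, so $\dim W=d$ and $\dim B=dm-(d-1)$. Moreover, $\Theta$ is the kernel of $M\otimes L\to M$, which is $M\,\partial L$. If $(z_i)$ generates $L$, then the $\partial z_i$ generate $\Theta$ over $M\otimes L^\op$. By Lemma \ref{l:pi}, this module is free of rank $\dim B$, and by (b) the ring embeds into a skew field. So at least $\dim B$ generators are needed, and $\dim B$ generators are independent. Now apply Lemma \ref{l:jacobi}(2).
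\end{proof}

\section{Completely reducible actions}

In this section we prove the first main result. Let $G\subseteq\GL(V)$ be a group for which $R$ is semisimple, let $L=M^G$, and keep the notation of Section \ref{s:diff}.

\subsection{Construction of the generators}

Reversal of words extends to an anti-automorphism of $M$ that commutes with $G$, and so preserves $L$. Let $U_i$ be the reversal of $W_i$, and $U=\bigoplus_iU_i$. Then $U_i\cong W_i$ as $G$-modules, and multiplication identifies $L\otimes U_{\le i}$ with $LR_{\le i}$. Define
$$Z_{ij}=(U_i\otimes B_j)^G.$$
Choose a basis of each $Z_{ij}$, and let $\cZ$ be the family of images of these basis vectors under the multiplication maps $Z_{ij}\to R_{i+j}^G$.

\begin{proposition}\label{p:Z}
The family $\cZ$ is free, and $R^G_{\le n}\subseteq\kk(\cZ_{\le n})$ for all $n$. Furthermore, $\kk(\cZ)$ contains every $f\in L$ with $\partial f\in LR\,\partial V\,RL$.
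\end{proposition}

\begin{proof}
Since $G$ acts trivially on $L$, we have
$$P:=(LR\otimes B\otimes L)^G=\bigoplus_{i,j}L\otimes Z_{ij}\otimes L.$$
Let $P_n$ be the sum of the terms with $i+j\le n$. It is a free $L^e$-module of finite rank. The inclusions $R_i\subseteq LU_{\le i}$ and $R_{n-1-i}\subseteq W_{\le n-1-i}L$ give
\begin{equation}\label{e:filt}
\pi(R_i\,\partial V\,R_{n-1-i})\subseteq L\otimes U_{\le i}\otimes B_{\le n-i}\otimes L.
\end{equation}
As $\pi$ and $\partial$ are equivariant, it follows that $\pi(\partial f)\in P_n$ for all $f\in R^G_{\le n}$.

Let $z=\sum_su_sb_s\in\cZ$ come from the basis vector $\zeta=\sum_su_s\otimes b_s$ of $Z_{ij}$. By Lemma \ref{l:pi}(1),
$$\pi(\partial z)=1\otimes\zeta\otimes1+\pi\Big(\sum_s(\partial u_s)b_s\Big).$$
The last term is invariant, and $(\partial u_s)b_s\in\sum_{i'<i}R_{i'}\,\partial V\,R_{i+j-1-i'}$. By \eqref{e:filt}, that term lies in the sum of the $L\otimes Z_{i'j'}\otimes L$ with $i'<i$ and $i'+j'\le i+j$. So the elements $\pi(\partial z)$ for $z\in\cZ_{\le n}$ differ from a basis of $P_n$ by a unitriangular matrix, and form a basis themselves. In particular the $\partial z$ are independent over $L^e$, and $\cZ$ is free by Lemma \ref{l:jacobi}(2).

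Now suppose that $f\in L$ satisfies $\partial f\in\Omega'$ and $\pi(\partial f)\in P_n$. Choose $\theta\in L\,\partial\cZ_{\le n}\,L$ with $\pi(\theta)=\pi(\partial f)$. Both $\theta$ and $\partial f$ lie in $\Theta$, so they are equal by Lemma \ref{l:pi}(3). Hence $f\in\kk(\cZ_{\le n})$ by Lemma \ref{l:jacobi}(1). This applies to all $f\in R^G_{\le n}$. If $f\in L$ and $\partial f\in LR\,\partial V\,RL$, then $\pi(\partial f)\in P$, so it applies for large $n$.
\end{proof}

\subsection{Multiplicities and covariants}

For a finite-dimensional simple $G$-module $S$, put $r_S=\dim S/\dim\End_G(S)$, and write $[Q:S]$ for the multiplicity of $S$ in $Q$.

\begin{lemma}\label{l:mult}
We have $[W:S]\le r_S$. If $S$ occurs in $B_j$, then $[W_{\le j}:S]=r_S$.
\end{lemma}

\begin{proof}
Equivariant maps $S\to W$ that are independent over $\kk$ are right independent over $L$, by Lemma \ref{l:W}(2). They are then right independent over $M$. Indeed, a shortest relation over $M$, normalized to have a coefficient $1$, is fixed by $G$ and so has coefficients in $L$. Since $\Hom(S,M)$ has dimension $\dim S$ over $M$, we get $\dim\Hom_G(S,W)\le\dim S$. This is the first claim.

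Let $S\subseteq B_j$, and let $\phi_1,\dots,\phi_a$ be a $\kk$-basis of $\Hom_G(S,W_{\le j})$. The inclusion of $S$ into $W_{\le j}L\cong W_{\le j}\otimes L$ is equivariant. So there are $l_\alpha\in L$ with $b=\sum_\alpha\phi_\alpha(b)l_\alpha$ for all $b\in S$. All $\theta_b$ with $b\in S$ then lie in the left $M$-span of $\partial l_1,\dots,\partial l_a$. By Lemma \ref{l:pi}(2), they span a left $M$-space of dimension at least $\dim S$. Hence $a\ge\dim S$.
\end{proof}

Let $h(n)$ be the dimension of the image of $\kk[G]$ acting on $R_{\le n}$. It is the sum of $r_S\dim S$ over the isomorphism classes of simple summands of $R_{\le n}$. It is also the dimension of the space of functions on $G$ given by polynomials of degree at most $n$ in the matrix entries. If $\delta$ is the dimension of the Zariski closure of $G$, then Lemma \ref{l:mult} yields
\begin{equation}\label{e:growth}
\dim W_{\le n}\le h(n)=O(n^\delta).
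\end{equation}

Let $\cC$ be the class of $G$-modules isomorphic to finite direct sums of simple summands of $R$. It is closed under subquotients, direct sums and tensor products. If $V^\star\in\cC$, it is also closed under duals.

\begin{lemma}\label{l:cov}
If $V^\star\in\cC$, then every finite-dimensional $G$-stable subspace $Q\subseteq M$ is contained in $RL\cap LR$.
\end{lemma}

\begin{proof}
We first show that $Q\in\cC$. By (d), $Q$ embeds equivariantly into the $N\times N$ matrices over the field of fractions of $A=\Sym(V^{\oplus N^2})$, for some $N$. Let $Q'$ be the span of all entries of the resulting matrices. The ideal $\{a\in A:aQ'\subseteq A\}$ is nonzero and $G$-stable, and it is principal because $A$ is factorial. If $a$ generates it, then $\kk a$ is $G$-stable and $Q'\cong aQ'\otimes(\kk a)^\star$. Finite-dimensional submodules of $A$ belong to $\cC$. Hence so do $Q'$ and $Q$.

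By reversal, it now suffices to show that every equivariant map $\psi:R_r\to M$ has image in $RL$. As $V^\star\in\cC$, there is a nonzero homogeneous invariant $\omega\in R$ of positive degree. After passing to a power, its degree is $e-1$ for some $e\ge m$. For $a=1,\dots,m$, let $\phi_a:V\to R_e$ insert its argument into $\omega$ as the $a$th tensor factor. We claim that the $m^r$ equivariant maps
\begin{equation}\label{e:cov}
\phi_{a_1}\otimes\dots\otimes\phi_{a_r}:R_r\to R_{er}
\end{equation}
form a right $M$-basis of $\Hom(R_r,M)$.

Let $E$ be the field of rational functions in commuting variables $\xi_{is}$, where $1\le i\le m$ and $s\in\mathbb Z$. Let $\sigma$ be its automorphism $\xi_{is}\mapsto\xi_{i,s+1}$, and form the Ore skew field $E(T;\sigma)$ with $Tc=\sigma(c)T$. The homomorphism $x_i\mapsto\xi_{i1}T$ sends $f\in R_n$ to $f(\xi_1,\dots,\xi_n)T^n$, where $f$ is read as a multilinear form in the vectors $\xi_s=(\xi_{is})_i$. It sends the matrix $(\phi_a(x_i))_{i,a}$ to $CT^e$, where
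$$C_{ia}=\xi_{ia}\,\omega(\xi_1,\dots,\xi_{a-1},\xi_{a+1},\dots,\xi_e).$$
The matrix $C$ is invertible over $E$. The matrix of the maps \eqref{e:cov} is sent to the Kronecker product of $C,\sigma^eC,\dots,\sigma^{e(r-1)}C$, multiplied by $T^{er}$. This is invertible, and the claim follows from (a).

The coefficients of $\psi$ in the basis \eqref{e:cov} are unique, hence fixed by $G$. Therefore $\psi(R_r)\subseteq RL$.
\end{proof}

\subsection{Free generators and their degrees}

\begin{theorem}\label{t:main}
Let $G\subseteq\GL(V)$ be a group such that $R$ is a semisimple $G$-module. There is a set $\cZ\subseteq R^G$ of homogeneous polynomials with the following properties.
\begin{enumerate}
\item For every $n$, the set $\cZ_{\le n}$ freely generates $\kk(R^G_{\le n})$.
\item If every simple summand of $V^\star$ occurs in $R$, then $\cZ$ freely generates $M^G$.
\item If some simple summand of $V^\star$ does not occur in $R$ and $m\ge2$, then $M^G$ is not generated by polynomials.
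\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is contained in Proposition \ref{p:Z}.

(2) Let $f\in L$. The smallest subspaces $Q_1,Q_2\subseteq M$ with $\partial f\in Q_1\otimes V\otimes Q_2$ are finite-dimensional. They are $G$-stable because $\partial f$ is invariant. Lemma \ref{l:cov} gives $\partial f\in LR\,\partial V\,RL$, so $f\in\kk(\cZ)$ by Proposition \ref{p:Z}.

(3) Suppose that $L$ is generated by polynomials, so that $L=\kk(\cZ)$. Let $B'$ be the sum of the simple submodules $S\subseteq B$ with $S^\star\in\cC$. Every $Z_{ij}$ lies in $U\otimes B'$, so $\pi(\partial L)\subseteq M\otimes B'\otimes L$. By Lemma \ref{l:pi}(2), this forces $B'=B$.

Let $T\subseteq V$ be simple with $T^\star\notin\cC$. If $S$ is a simple summand of $R_nT$, then $T^\star$ embeds into $S^\star\otimes R_n$, so $S^\star\notin\cC$. Thus $R_nT$ and $B$ have no simple summand in common. By Lemma \ref{l:W}(1) and induction, $R_nT\subseteq W_{n+1}$ for all $n$. Hence $\dim W_{n+1}\ge m^n$, contradicting \eqref{e:growth}.
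\end{proof}

If $\det(G)$ has finite order $s$, then $V^\star\cong\bigwedge^{m-1}V\otimes(\bigwedge^mV)^{\otimes(s-1)}$ belongs to $\cC$, and part (2) applies.

\begin{theorem}\label{t:degrees}
In the setting of Theorem \ref{t:main}, the modules $W_j$ are determined by $W_0=\kk$ and
\begin{equation}\label{e:greedy}
[W_{j+1}:S]=\min\big\{[V\otimes W_j:S],\ r_S-[W_{\le j}:S]\big\}.
\end{equation}
The degrees in $\cZ$ satisfy the following.
\begin{enumerate}
\item $\displaystyle\sum_{z\in\cZ}q^{\deg z}=\sum_{i,j\ge0}\Big(\dim(W_i\otimes V\otimes W_j)^G-\dim(W_i\otimes W_{j+1})^G\Big)q^{i+j+1}$.
\item $|\cZ_{\le n}|=O(n^\delta)$, and $|\cZ|=|G|(m-1)+1$ if $G$ is finite.
\item If a set $\mathcal F$ of polynomials freely generates $\kk(R^G)$, then $|\mathcal F_{\le n}|\le|\cZ_{\le n}|$ for all $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
The recursion follows from Lemmas \ref{l:W}(1) and \ref{l:mult}, and (1) follows from the definition of $Z_{ij}$.

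(2) For simple $S$ we have $\dim(U\otimes S)^G=\dim\Hom_G(S^\star,W)\le\dim S$. Hence $|\cZ_{\le n}|\le\dim B_{\le n}\le m\dim W_{\le n}$, and \eqref{e:growth} applies. If $G$ is finite, then $M$ has right dimension $|G|$ over $L$ (see Lemma \ref{l:trace} below). So $|\cZ|\le\dim B=|G|(m-1)+1$. Since $\cZ$ generates $L$, equality holds by Proposition \ref{p:count}.

(3) Let $K=\kk(R^G)$. By (c), $\partial\mathcal F_{\le n}$ is a basis of a direct summand of $\Omega(K)$. This summand lies in $K\,\partial\cZ_{\le n}\,K$, and so is a quotient of it. The inequality follows from (b).
\end{proof}

\begin{example}
Let $G=\SL_2(\mathbb C)$ act on $V=\mathbb C^2$, and put $S_n=\Sym^nV$. The Clebsch--Gordan rule and \eqref{e:greedy} give $W_1=S_1$ and $W_n=S_n\oplus S_{n-2}^{\oplus(n-2)}$ for $n\ge2$. The nonzero $B_n$ are $B_2=S_0$ and $B_n=S_{n-4}^{\oplus(n-3)}$ for $n\ge4$. Hence the degrees of the free generators of $M^G$ are recorded by
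$$q^2+\sum_{n\ge2}\big((n-2)^2+1\big)q^{2n}=q^2+q^4+2q^6+5q^8+10q^{10}+\cdots.$$
In comparison, the generators of the algebra $R^G$ are counted by the Catalan numbers $1,1,2,5,14,\dots$.
\end{example}

\section{Finite groups in arbitrary characteristic}

In this section $G\subseteq\GL(V)$ is a finite group of order $d$, the field $\kk$ is arbitrary, and $L=M^G$. Put $\tr f=\sum_{g\in G}f^g$. Let $\bar f$ be the image of $f\in R$ in $\Sym(V)$, and let $F$ be the field of fractions of $\Sym(V)$.

The points $P_g=(\bar x_1^g,\dots,\bar x_m^g)\in F^m$ are distinct. Let $\ell$ be the least integer such that every $F$-valued function on these points is given by a polynomial of degree at most $\ell$. Products of affine functions show that $\ell\le d-1$. By the definition of $\ell$, there are words $a_1,\dots,a_d$ of length at most $\ell$ with $\det(\bar a_j^g)_{g,j}\ne0$.

\begin{lemma}\label{l:trace}
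Let $a_1,\dots,a_d\in R$ satisfy $\det(\bar a_j^g)_{g,j}\ne0$.
\begin{enumerate}
\item The $a_j$ form both a left and a right basis of $M$ over $L$.
\item For any left basis $(u_i)$ and right basis $(w_j)$, the matrix $(\tr(u_iw_j))$ is invertible.
\item The polynomials $\tr(a_ia_j)$ and $\tr(a_ix_sa_j)$ generate $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (a), the matrix $A=(a_j^g)_{g,j}$ and its transpose are invertible over $M$. For $f\in M$, the system $f^g=\sum_ja_j^gc_j$, where $g\in G$, has a unique solution, which must be $G$-invariant. This and the symmetric argument prove (1). The matrix $H=(\tr(a_ia_j))=A^tA$ is invertible, and (2) follows by changing bases.

Let $K$ be the skew field generated by the polynomials in (3). The coordinates of $x_sa_j$ in the right basis $(a_i)$ form the column $H^{-1}(\tr(a_ix_sa_j))_i$, so they lie in $K$. Lemma \ref{l:closure} gives $\sum_ja_jK=M$, whence $K=L$.
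\end{proof}

Call $u\in R$ \emph{normal} if $\det(\bar u^{gh})_{g,h}\ne0$. Normal elements exist by the normal basis theorem for $F/F^G$. If $u$ is normal and $(w_j)$ is a right basis of $M$ over $L$, then the matrix
\begin{equation}\label{e:normal}
\big(\tr(uw_j^g)\big)_{g,j}=\big(\tr(u^{g^{-1}}w_j)\big)_{g,j}
\end{equation}
is invertible by Lemma \ref{l:trace}.

\subsection{Polynomial free generators}

In the modular case, we cannot expect the space $W$ to be $G$-stable. The next lemma uses only the stability of the spaces $R_{\le n}$.

\begin{lemma}\label{l:one}
Let $W$ be given by Lemma \ref{l:W} for $L$ and the trivial group, with a homogeneous basis $w_1,\dots,w_d$. Let $E\supseteq L$ be a skew field, and let $\lambda:M\to E$ be a right $L$-linear map such that $(\lambda(w_j^g))_{g,j}$ is invertible. Then every skew subfield $K\subseteq E$ containing $\lambda(\kk+VW)$ contains $L$.
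\end{lemma}

\begin{proof}
Put $K'=K\cap L$. We show by induction that $R_{\le n}\subseteq WK'$, which is clear for $n=0$. If it holds for $n$, then $R_{\le n+1}\subseteq(\kk+VW)K'$, and so $\lambda(R_{\le n+1})\subseteq K$. Given $f\in R_{\le n+1}$, write $f=\sum_jw_jc_j$ with $c_j\in L$, using only the $w_j$ of degree at most $n+1$. Then
$$\lambda(f^g)=\sum_j\lambda(w_j^g)c_j\qquad(g\in G).$$
This is a linear system over $K$ with independent columns. Its solution therefore lies in $K$, and $f\in WK'$.

In particular $VW\subseteq WK'$. By Lemma \ref{l:closure} we have $WK'=M$, so $K'=L$.
\end{proof}

Taking $\lambda(f)=\tr(uf)$ with $u$ normal, we see that $L$ is always generated by $dm+1$ polynomials. A variable outside a faithful subrepresentation lets us save $d$ of them.

\begin{theorem}\label{t:modular}
Let $\kk$ be any field, and let $G\subseteq\GL(V)$ be a finite group that acts faithfully on some $G$-stable subspace $V'\ne V$. Then $M^G$ is freely generated by $|G|(m-1)+1$ homogeneous polynomials.
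\end{theorem}

\begin{proof}
Let $m'=\dim V'$. If $m'\le1$, then $G$ embeds into $\kk^\times$. So $\kar\kk\nmid d$, and Theorems \ref{t:main} and \ref{t:degrees} apply. Assume $m'\ge2$. Let $R'\subseteq M'$ be the free algebra and free skew field generated by $V'$, and let $L'=(M')^G$.

Let $C\subseteq G$ consist of the elements acting on $V'$ as scalars, and let $s=|C|$. The group $C$ is cyclic and $\kk$ contains a primitive $s$th root of unity. We may thus assume that $x_1,\dots,x_m$ are eigenvectors of $C$, and that $x_1,\dots,x_{m'}$ span $V'$.

\emph{Step 1: for large $n$ there is $u\in R'_{sn}\oplus\dots\oplus R'_{sn+s-1}$ such that $u$ and $ux_m$ are normal.}
The group $G/C$ acts faithfully on the field of homogeneous fractions of degree $0$ of $\Sym(V')$. It acts semilinearly on the one-dimensional space of homogeneous fractions of degree $s$. By Hilbert's Theorem 90, this space contains a nonzero invariant, which is a quotient of homogeneous invariant polynomials. The degrees of these polynomials are consecutive multiples of $s$. Hence $\Sym^{sn}(V')^G\ne0$ for all large $n$. Since $m'\ge2$, there are two algebraically independent homogeneous invariants of equal degree, and so $\dim\Sym^{sn}(V')^G\to\infty$.

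Choose words $a_1,\dots,a_d\in R'$ with $\det(\bar a_j^g)\ne0$. The product
$$\det(\xi_{gh})_{g,h}\cdot\det(\xi_{gh}\,\bar x_m^{gh})_{g,h}$$
is a nonzero polynomial over $F$ in commuting variables $\xi_g$. The invertible substitution $\xi_g=\sum_j\bar a_j^gc_j$ turns it into a nonzero polynomial in $c_1,\dots,c_d$. Such a polynomial cannot vanish on a product of sufficiently large sets. For large $n$, it is therefore nonzero at some homogeneous $c_j\in\Sym(V')^G$ of degrees $s(n-\lfloor(\deg a_j)/s\rfloor)$. Let $u$ be a lift of $\sum_j\bar a_jc_j$ with homogeneous components in the same degrees.

\emph{Step 2: the generators.}
Apply Lemma \ref{l:W} to $L'\subseteq M'$ and the trivial group. This gives $W\subseteq R'$ with a homogeneous basis $w_1,\dots,w_d$. By Lemma \ref{l:trace}, $(u^g)_g$ is a right basis of $M'$ over $L'$ and also of $M$ over $L$. Hence the same holds for $(w_j)$. Consider the invariant polynomials
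\begin{equation}\label{e:gens}
\tr(ux_m),\qquad \tr(ux_mx_iw_j)\quad(i\le m'),\qquad \tr(ux_iw_j)\quad(m'<i<m),
\end{equation}
where $1\le j\le d$. There are $d(m-1)+1$ of them. Each has the form $\tr(uf)$ for a homogeneous eigenvector $f$ of $C$. The homogeneous components of $u$ afford distinct characters of $C$, and $\tr$ kills eigenvectors with nontrivial character. So only one component of $u$ contributes, and the polynomials \eqref{e:gens} are homogeneous.

\emph{Step 3: generation.}
Let $K\subseteq L$ be generated by \eqref{e:gens}. Apply Lemma \ref{l:one} to $M'$, with $E=L$ and $\lambda(f)=\tr(ux_mf)$. Its hypothesis holds by \eqref{e:normal}, because $ux_m$ is normal. We obtain $L'\subseteq K$.

Next, $\tr(ux_iw_j)\in K$ for all $i$ and $j$. For $i\le m'$ this element lies in $L'$. For $m'<i<m$ it is listed in \eqref{e:gens}. For $i=m$ it lies in $\lambda(\kk+V'W)$, because $W\subseteq\kk+V'W$. Consequently, $\tr(uf)\in K$ for all $f$ in the $G$-stable space $VM'=VWL'$.

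Given $f\in VW$, write $f=\sum_jw_jl_j$ with $l_j\in L$. Then $\tr(uf^g)=\sum_j\tr(uw_j^g)l_j$ for all $g\in G$. The left sides lie in $K$, and the coefficient matrix is invertible over $L'$ by \eqref{e:normal}. So all $l_j$ lie in $K$. Lemma \ref{l:closure} now gives $WK=M$, whence $K=L$. Finally, the generators \eqref{e:gens} are free by Proposition \ref{p:count}.
\end{proof}

\begin{corollary}\label{c:perm}
Over any field, $M^G$ is freely generated by $|G|(m-1)+1$ homogeneous polynomials in each of the following cases:
\begin{enumerate}
\item $G$ permutes $x_1,\dots,x_m$;
\item the trivial representation is a direct summand of $V$;
\item $m>|G|\log_2|G|$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) For $m\ge3$, let $V'$ be the span of the differences $x_i-x_j$. A permutation acting trivially on $V'$ preserves all two-element sets of variables, so it is the identity. It remains to treat the transposition for $m=2$. By Lemma \ref{l:trace}(3) with the basis $1,x_1$, the invariants of degree at most $3$ generate $L$. They are polynomials in the three power sums $x_1^n+x_2^n$, $n=1,2,3$, so Proposition \ref{p:count} applies.

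(2) Let $V'$ be a complement of the trivial summand.

(3) Starting from $0$, add cyclic submodules of $V$ so that the kernel of the action shrinks each time. After at most $\log_2|G|$ steps the sum is faithful, and each step adds at most $|G|$ to the dimension.
\end{proof}

\subsection{Degree bounds}

Lemma \ref{l:trace}(3) shows that $L$ is generated in degree $2\ell+1$. The number $\ell$ is the spanning degree of \cite{BD}. That paper proves $\ell\le d-1$, as well as the bound $2\ell+1$ for non-modular commutative invariant fields. We combine this estimate with a classical interpolation argument.

\begin{theorem}\label{t:noether}
If $G\subseteq\GL(V)$ is finite, then $M^G$ is generated by invariant polynomials of degree at most $2|G|-1$. If $\kar\kk\nmid|G|$, then degree $|G|+1$ suffices. Each bound is attained by groups of arbitrarily large order.
\end{theorem}

\begin{proof}
The first bound follows from $\ell\le d-1$. For the second, put $s=\lfloor d/2\rfloor$, and suppose first that no line contains more than $s+1$ of the points $P_g$. Fix one point $P$. List the other $d-1\le2s$ points so that those on a common line through $P$ are consecutive. The $i$th and $(i+s)$th points are then not collinear with $P$. So the other points are covered by $s$ hyperplanes avoiding $P$. It follows that $\ell\le s$ and $2\ell+1\le d+1$.

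Suppose now that some line contains at least $s+2$ of the points. The coordinatewise action of $G$ on $F^m$ sends lines to lines and permutes the $P_g$ transitively. Our line shares at least two points with each of its translates. It is thus $G$-stable and contains all the $P_g$.

Assume $\kar\kk\nmid d$, and choose the basis so that $x_1,\dots,x_a$ span a $G$-stable complement of $V^G$ and the other variables span $V^G$. The centroid $(0,\dots,0,\bar x_{a+1},\dots,\bar x_m)$ of the $P_g$ lies on the line. Hence there are $\chi(g)\in F$ with $\bar x_i^g=\chi(g)\bar x_i$ for $i\le a$. In fact $\chi(g)\in\kk$. This is clear for $a=1$, and follows from $\bar x_1^g\bar x_2=\bar x_2^g\bar x_1$ for $a\ge2$. So $\chi$ is a faithful character, and Lemma \ref{l:trace} applies to $1,x_1,\dots,x_1^{d-1}$. The generators it provides are traces of words with at most $2d-1$ letters among $x_1,\dots,x_a$, and at most one other letter. Such a trace vanishes unless the number of letters of the first kind is divisible by $d$. The nonzero ones therefore have degree at most $d+1$.

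To see that $d+1$ is attained, let the $d$th roots of unity, $d\ge2$, act on two variables by $x\mapsto\zeta x$ and $y\mapsto y$. All invariants of degree at most $d$ are polynomials in $x^d$ and $y$. By Proposition \ref{p:count}, these two elements do not generate $L$.

To see that $2d-1$ is attained, let $\kk$ be infinite of characteristic $p$. For $a\in\kk$ let $\tau_a$ be given by $x\mapsto x$ and $y\mapsto y+ax$. Let $G$ be an additive subgroup of $\kk$ of order $d>1$, acting through $\tau$. Take $f\in R_n^G$ with $n\le2d-2$, and write $R_n=R_i\otimes R_j$ with $i,j\le d-1$. The polynomial map $\Phi(a,b)=(\tau_a\otimes\tau_b)f$ has degree less than $d$ in each variable. Invariance gives $\Phi(a,b)=\Phi(a-b,0)$ for the $d$ values $b\in G$, and hence for all $b\in\kk$. Setting $b=a$ shows that every $\tau_a$ fixes $f$. So all invariants of degree at most $2d-2$ lie in $M^{G'}$ for a finite group $G'\supsetneq G$. By Lemma \ref{l:trace}(1), $M^{G'}\ne L$.
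\end{proof}

Together with Theorems \ref{t:main} and \ref{t:degrees}, this sharpens \cite[Theorem 4.8]{DV} under its own hypotheses.

\begin{corollary}
If $G\subseteq\GL(V)$ is finite and $\kar\kk\nmid|G|$, then $M^G$ is freely generated by $|G|(m-1)+1$ homogeneous polynomials of degree at most $|G|+1$.
\end{corollary}

\subsection{A modular counterexample}

The generators in Theorem \ref{t:modular} may have large degrees. The following example shows that they cannot always be chosen degree by degree as in Theorem \ref{t:main}(1).

\begin{example}\label{ex:fail}
Let $\kar\kk=p$, and let $V=X\oplus Y$, where $X$ has basis $x_0,x_1$ and $Y$ has basis $y_0,y_1,y_2$. Variables with other indices are read as $0$. Let $G=(\mathbb Z/p)^2$ be generated by $g_0,g_1$, where $g_e$ fixes $X$ and sends $y_i$ to $y_i+x_{i-e}$. The group acts faithfully on $X+\kk y_1$, so Theorem \ref{t:modular} applies. We claim that $K=\kk(R^G_{\le2})$ is not generated by a subset of any free generating set of $L$.

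First we determine $K$. The two maps $A_e:Y\to X$, $y_i\mapsto x_{i-e}$, have no common kernel. Hence $V^G=X$. For a quadratic $f$, the $XY$-component of $f^{g_e}-f$ is obtained by applying $A_e\otimes1$ to the $YY$-component of $f$. So modulo $XX$, a quadratic invariant has the form $\sum c_{ij}y_ix_j-\sum c'_{li}x_ly_i$. Invariance means that $c_{l+e,j}=c'_{l,e+j}$ for $l,e,j\in\{0,1\}$. This common value is symmetric in $l,e,j$, so it depends only on $l+e+j$. Thus $K$ is generated by $x_0,x_1$ and
$$f_i=\sum_{j=0}^1(y_{i-j}x_j-x_jy_{i-j})\qquad(i=0,1,2,3).$$

Put $\alpha=-x_0x_1^{-1}$ and $r=y_0+\alpha y_1+\alpha^2y_2$. The identity $x_0+\alpha x_1=0$ gives $r\in L$ and $rx_0+\alpha rx_1=\sum_i\alpha^if_i$. With $\sigma=1\otimes x_0+\alpha\otimes x_1\in L^e$, we obtain
\begin{equation}\label{e:sylv}
\sigma\cdot\partial r\equiv\sum_i\alpha^i\,\partial f_i\pmod{L\,\partial X\,L}.
\end{equation}
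Suppose the claim fails. By (b) and (c), $\Omega(L)/(L\,\partial K\,L)$ is then a free module over the domain $L^e$. Since $\sigma\ne0$, the class of $\partial r$ in it vanishes by \eqref{e:sylv}. Hence $\partial r\equiv\sum_i\phi_i\cdot\partial f_i$ modulo $L\,\partial X\,L$ for some $\phi_i\in L^e$.

The $\partial f_i$ are independent over $M^e$ modulo $M\,\partial X\,M$. Indeed, the coefficient of $\partial y_l$ in $\sum_i\psi_i\cdot\partial f_i$ is $-(\psi_l\cdot\partial x_0+\psi_{l+1}\cdot\partial x_1)\in M^e$, and by (c) it vanishes only if $\psi_l=\psi_{l+1}=0$. Comparing the coefficients of $\partial f_0$ in \eqref{e:sylv} gives $\sigma\phi_0=1$. So $\sigma$ is a unit of the domain $L^e$. But $\sigma$ annihilates the element $1$ of the bimodule $L$, a contradiction.
\end{example}

For finite groups, the results above leave the following case undecided.

\begin{question}
Suppose that $\kar\kk$ divides $|G|$ and that no proper subrepresentation of $V$ is faithful. Is $M^G$ freely generated by polynomials?
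\end{question}

\end{document}
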